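\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ack}{\textsc{Ack}}
\newcommand{\HAck}{\textsc{HAck}}
\newcommand{\nop}{\mathtt{nop}}
\newcommand{\reset}{\mathtt{reset}}
\newcommand{\fract}{\mathrm{fract}}
\newcommand{\age}{\mathrm{age}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\sub}{\sqsubseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\UU}{\mathbin{\mathbb U}}
\newcommand{\dUU}{\mathbin{\widetilde{\mathbb U}}}

\title{The Complexity of Weak and Strong\\ Alternating Timed Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
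\noindent We study one-clock alternating timed automata on infinite words, and
determine the exact complexity of nonemptiness for every weak and every strong
parity index. The problem is Ackermann-complete for safety conditions, and
hyper-Ackermann-complete in the other cases shown decidable by Parys and
Walukiewicz. It is $\Pi^0_1$-complete for the remaining weak conditions and for
B\"uchi conditions, and $\Sigma^1_2$-complete in all other cases. The
classification is the same for universal automata that can only test whether
the clock exceeds $1$. It follows that universality of timed B\"uchi automata is
$\Pi^1_2$-complete, already with one clock.
\end{abstract}

\section{Introduction}

Timed automata~\cite{AD94} have a decidable emptiness problem and an
undecidable universality problem, so in general they cannot be made alternating
without losing decidability. The case of one clock is an exception: over finite
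words, emptiness of one-clock alternating timed automata is
decidable~\cite{LW08,OW07}. Over infinite words the answer depends on the
acceptance condition. Parys and Walukiewicz~\cite{PW12} proved that the problem
is decidable for weak parity conditions of index $(0,1)$. Strengthening a result
of~\cite{OW06a}, they also proved that it is undecidable for the weak index
$(1,2)$, even without punctual constraints. Their decidability theorem comes with
a non-primitive recursive lower bound and with no upper bound.

We refine this division into an exact classification. For each acceptance
condition, nonemptiness is complete for the class given in the following table
(Theorems~\ref{thm:upper} and~\ref{thm:lower}). Here $\Ack=\mathbf F_\omega$ and
$\HAck=\mathbf F_{\omega^\omega}$ are the classes of Ackermannian and of
hyper-Ackermannian problems.
\begin{center}
\begin{tabular}{l|cc}
index & weak condition & strong condition\\ \hline
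$(0,0)$ & \Ack & \Ack\\
$(1,1)$ & \HAck & \HAck\\
$(0,1)$ & \HAck & $\Pi^0_1$\\
any other & $\Pi^0_1$ & $\Sigma^1_2$
\end{tabular}
\end{center}
All the lower bounds hold for universal automata whose only guards are $x\le1$
and $x>1$. We also obtain the exact complexity of Constrained TPTL, the logic
introduced in~\cite{PW12}.

Two earlier results are closest to the decidable entries. Over finite words
emptiness is \HAck-complete (see~\cite{Sch16}), and this essentially covers the
index $(1,1)$. Over infinite words, Lazi\'c, Ouaknine and Worrell~\cite{LOW16}
proved that satisfiability of Safety MTL is \Ack-complete, by relating it to
termination of certain rational relations. Formulas of Safety MTL give safety
automata of a special kind, called local~\cite{OW06b}. We follow the approach
of~\cite{LOW16} and use their theorem on rational relations. The additional
observation is that one time unit of a run is described by a rational relation
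for an arbitrary one-clock automaton, local or not. Thus the two sources of
difficulty in~\cite{PW12} can be separated. Reaching the accepting states is
hyper-Ackermannian, while staying in them forever is only Ackermannian.

The entry $\Sigma^1_2$ is the least expected one. Its dual concerns ordinary
timed B\"uchi automata. Alur and Dill~\cite{AD94} showed that their universality
problem is $\Pi^1_1$-hard with two clocks. Its exact position in the analytical
hierarchy is recorded as open by Moura and Pinto~\cite{MP08}, and we know of no
later solution. With one clock the problem was shown undecidable
in~\cite{ADOQW08,LW08}, and Finkel~\cite{Fin06} pointed out that
$\Pi^1_1$-hardness had not been established in this case. We prove that the
problem is $\Pi^1_2$-complete for every positive number of clocks
(Corollary~\ref{cor:tba}).

The obstacle to such a result is that one clock can simulate a memory only up to
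insertion errors. The proofs in~\cite{ADOQW08,LW08} use the acceptance condition
to keep the memory bounded, so that errors eventually stop. We borrow the idea
of excluding infinite monotone sequences of memory cells, but we let the memory
grow, and ask that its cells be well-ordered. Errors may then go on forever, but
each finite part of the first $\omega$ cells is eventually free of them. This is
enough to simulate a B\"uchi one-counter automaton, and to apply a theorem of
Finkel~\cite{Fin09}.

Several other ingredients are classical. Configurations are encoded by words
ordered by fractional parts as in~\cite{LW08,OW07,PW12}. B\"uchi conditions are
handled with the breakpoints of Miyano and Hayashi~\cite{MH84}. The
$\Pi^0_1$-hardness proof adapts a construction of Mayr~\cite{Mayr03}, which also
underlies the undecidability proof in~\cite{PW12}. For data words, an analogous
$\Pi^0_1$-completeness result is due to Demri and Lazi\'c~\cite{DL09}.

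After the preliminaries, Section~\ref{sec:upper} proves the upper bounds and
Section~\ref{sec:lower} the lower bounds. Section~\ref{sec:logic} applies them to
logic.

\section{Preliminaries}

A \emph{timed word} over a finite alphabet $\Sigma$ is an infinite sequence
$w=(a_1,t_1)(a_2,t_2)\dots$ of letters with real time stamps
$0\le t_1<t_2<\dots$ that tend to infinity. So, as in~\cite{PW12}, all timed words
are non Zeno.

A \emph{one-clock alternating timed automaton}, or simply an \emph{automaton}, is
a tuple $\Aa=\langle Q,\Sigma,q_0,\delta,\Omega\rangle$, where $Q$ is a finite set
of states, $q_0$ is the initial state, and $\Omega:Q\to\mathbb N$ assigns ranks. For
a state $q$, a letter $a$ and a clock value $v$, the transition $\delta(q,a,v)$ is a
positive boolean combination of $\top$, $\bot$, and \emph{atoms} $(q',\nop)$ and
$(q',\reset)$. The dependence on $v$ is described by finitely many \emph{guards},
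which compare the clock $x$ with natural numbers. An undefined transition
stands for $\bot$.

Acceptance of $w$ is decided by a game between Eve and Adam. A
\emph{configuration} is a pair $(q,r)$ of a state and the time of the last reset.
A play starts in $(q_0,0)$. In round $i$, from a configuration $(q,r)$, the players
evaluate the formula $\delta(q,a_i,t_i-r)$. Eve resolves disjunctions and Adam
resolves conjunctions. Eve wins on reaching $\top$ and loses on reaching $\bot$. The
atom $(q',\nop)$ leads to $(q',r)$, and the atom $(q',\reset)$ leads to $(q',t_i)$. Under
the \emph{weak} condition Eve wins an infinite play if the least rank occurring in
it is even. Under the \emph{strong} condition she wins if the least rank occurring
infinitely often is even. The word is \emph{accepted} if Eve has a winning
strategy. \emph{Nonemptiness} asks whether a given automaton accepts some word.

For $X,Y\subseteq Q$ we write $(X,Y)\models b$ if the formula $b$ is true when the
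true atoms are those of $(X\times\{\nop\})\cup(Y\times\{\reset\})$. Equivalently, Eve can
force the evaluation of $b$ to end in $\top$ or in one of these atoms.

The \emph{index} of $\Aa$ is $(\min\Omega,\max\Omega)$, and we assume that
$\min\Omega\in\{0,1\}$. For the indices $(0,0)$ and $(1,1)$ weak and strong conditions
coincide. Automata of index $(0,0)$ are \emph{safety} automata. The strong indices
$(0,1)$ and $(1,2)$ give \emph{B\"uchi} and \emph{co-B\"uchi} automata. An automaton is
\emph{universal} if its transitions contain no disjunction. We describe a
conjunction informally as starting several copies of the automaton.

Every weak automaton is equivalent to a B\"uchi automaton. It suffices to store
in the state the least rank seen so far, and to use its parity as the new rank.
This construction preserves universality and the guards.

We use the fast-growing functions $F_\alpha$ and the complexity classes
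of~\cite{Sch16}. A problem is in \Ack{} if it is decidable in time $F_\omega(p(n))$
for a primitive recursive $p$. Call a function \emph{hyper-Ackermannian} if it is
bounded by $F_{\omega^\omega}(p(n))$ for a multiply recursive $p$. The class \HAck{}
consists of the problems decidable in hyper-Ackermannian time. Both classes are
closed under complement and under primitive recursive reductions. Composing a
hyper-Ackermannian function, on either side, with a multiply recursive function
such as $F_\omega$ gives a hyper-Ackermannian function~\cite[Section~4]{Sch16}.

We write $u\sub v$ if the finite word $u$ is a scattered subword of $v$. A word $z$
over $(\Gamma\cup\{\eps\})^2$ has an \emph{input} and an \emph{output} in $\Gamma^*$, obtained
by concatenating its first and its second components. A relation $R$ on $\Gamma^*$
is \emph{rational} if it is the set of input--output pairs of a regular language of
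such words. It is given by a finite automaton for this language. We call $R$
\emph{monotone} if $u'\sub u\mathrel{R}v\sub v'$ implies $u'\mathrel{R}v'$. The
\emph{closure} of $R$ is the least monotone relation containing it. The closure of
a rational relation is rational, and can be computed in polynomial time.

\begin{thm}[Lazi\'c, Ouaknine, Worrell~\cite{LOW16}]\label{thm:low}
It is \Ack-complete to decide, given a monotone rational relation $R$ and a word
$u_0$, whether there is an infinite sequence $u_0\mathrel{R}u_1\mathrel{R}u_2\dots$
\end{thm}

The theorem also has a formulation for \emph{downward monotone} relations, where
$u'\sub u\mathrel{R}v$ implies $u'\mathrel{R}v'$ for some $v'\sub v$. The two are
equivalent, since replacing such a relation by its closure does not change the
answer.

A sequence of words $v_0,\dots,v_m$ is \emph{bad} if there are no $i<j$ with
$v_i\sub v_j$. We need the length function theorem for Higman's lemma in the
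following form.

\begin{thm}[Schmitz, Schnoebelen~\cite{SS11}; see also~\cite{Sch16}]\label{thm:length}
Let $g(y)=(y+1)^2$. The length of a bad sequence of words $v_i$ over at most $n$
letters, with $|v_i|\le g^i(n)$ for all $i$, is bounded by a hyper-Ackermannian
function of $n$.
\end{thm}

\section{Upper bounds for one-clock timed automata}\label{sec:upper}

\begin{thm}\label{thm:upper}
Nonemptiness of one-clock alternating timed automata is
\begin{enumerate}
\item[(a)] in \Ack{} for safety automata;
\item[(b)] in \HAck{} for weak conditions of index $(0,1)$ or $(1,1)$;
\item[(c)] in $\Pi^0_1$ for B\"uchi conditions and for all weak conditions;
\item[(d)] in $\Sigma^1_2$ for all conditions.
\end{enumerate}
\end{thm}

Part (d) follows from the definition. Nonemptiness says that there are a word
and a strategy such that every play consistent with the strategy is won by Eve.
Words, strategies and plays can be coded by functions on $\mathbb N$, and the rest of
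the statement is arithmetical in the codes. In part (c) it is enough to consider
B\"uchi automata. So from now on all ranks are in $\{0,1\}$.

We may assume that the transitions from the initial state do not depend on the
clock and contain no $\nop$ atoms. To ensure this, add a new initial state $q_0'$
with the rank of $q_0$. Put $\delta(q_0',a,v)=(q_0,\reset)\vee b_a$, where $b_a$ is
$\delta(q_0,a,0)$ with $\nop$ replaced by $\reset$. The new automaton measures time
from the first letter. It either skips this letter or treats it as read at time
$0$, so it is nonempty iff the old one is. Under this assumption acceptance is
invariant under shifting all time stamps, and the play can start in $(q_0,r_0)$ for
any real $r_0\le 0$.

The proof has three steps. We first move the acceptance condition into the input
word. We then describe runs by a rational relation. Finally we search for a
suitable infinite sequence of this relation.

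\subsection{Marked words}

We define a safety automaton $\Aa^\bullet$ that reads words over $\Sigma$ in which
some positions are \emph{marked}. Its states are pairs $(q,m)\in Q\times\{0,1\}$, and
the initial one is $(q_0,\Omega(q_0))$. On an unmarked letter $a$, the state $(q,m)$
uses the formula $\delta(q,a,v)$ with each $q'$ replaced by
$(q',\min(m,\Omega(q')))$. On a marked letter $a$, the state $(q,1)$ goes to $\bot$,
and the state $(q,0)$ uses $\delta(q,a,v)$ with each $q'$ replaced by
$(q',\Omega(q'))$. The assumption on the initial state is preserved.

\begin{lem}\label{lem:marks}
Under the weak condition, $\Aa$ accepts $w$ iff $\Aa^\bullet$ accepts $w$ with some
nonempty set of positions marked. Under the strong condition, $\Aa$ accepts $w$ iff
$\Aa^\bullet$ accepts $w$ with some infinite set of positions marked.
\end{lem}

\begin{proof}
A winning strategy for $\Aa^\bullet$ is the same as a strategy for $\Aa$ that avoids
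$\bot$ and has the following property: a play arriving at a marked position has
seen rank $0$ since the previous mark, or since the start if there is none. This
gives both implications from right to left.

Conversely, fix a winning strategy for $\Aa$. The plays consistent with it form a
finitely branching tree. In the weak case every infinite play sees rank $0$. By
K\"onig's lemma there is $i$ such that all plays that survive $i$ rounds have seen
it. We mark position $i+1$. In the strong case we choose the first mark in the
same way. Having marked position $i$, we use K\"onig's lemma to find $i'\ge i$ such
that all plays that survive $i'$ rounds enter a state of rank $0$ in one of the
rounds $i,\dots,i'$. We mark $i'+1$ and continue.
\end{proof}

\subsection{A rational transition system}

Fix a safety automaton $\Bb=\langle Q,\Sigma,q_0,\delta,\Omega\rangle$ satisfying our
assumption on the initial state. Some letters of $\Sigma$, possibly none, are
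designated as marked. Let $d$ be the largest constant in the guards, and put
\[
K=\{0,\dots,d+1\},\qquad \Gamma=\mathcal P(Q\times K).
\]
For an integer $n$ and a real $r<n+1$, let
$\age_n(r)=\min(n-\lfloor r\rfloor,d+1)$. Write $\fract(r)$ for $r-\lfloor r\rfloor$. If
$r<t$ are not integers and $n<t<n+1$, then
\begin{equation}\label{eq:region}
\delta(q,a,t-r)=\delta\bigl(q,a,\ \age_n(r)+\tfrac12\sgn(\fract(t)-\fract(r))\bigr).
\end{equation}
Indeed, the two clock values are equal, or lie between the same two consecutive
integers, or both exceed $d$.

A set of configurations will be represented by a word over $\Gamma$, with one letter
for each fractional part. The next definition describes what happens to such a
word during a unit interval in which some letter is read. The number $j$ is the
distance from the previous such interval, truncated at $d+1$. The set $S_e$ contains
the states entered with a reset at position $e$.

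\begin{defi}
A \emph{block} consists of a number $j\in\{1,\dots,d+1\}$ and positions $1,\dots,m$.
Each position $p$ carries $\lambda_p,\lambda'_p\in\Gamma$, a set $S_p\subseteq Q$, and
possibly a letter $a_p\in\Sigma$. Positions with a letter are \emph{events}, and
there must be at least one.

The block is \emph{correct} if the following holds for every position $p$ and every
$k\in K$. Put $e_0=p$ if $k=0$, and $e_0=0$ otherwise. Then there are sets
$X_{e_0},\dots,X_m\subseteq Q$ such that:
\begin{enumerate}
\item[(B1)] if $k=0$ then $S_p\subseteq X_{e_0}$; if $k>0$ then $q\in X_{e_0}$ whenever
$(q,k')\in\lambda_p$ and $\min(k'+j,d+1)=k$;
\item[(B2)] for $e_0<e\le m$, if $e$ is not an event then $X_e=X_{e-1}$; if it is an
event then
\[
(X_e,S_e)\models\delta\bigl(q,a_e,k+\tfrac12\sgn(e-p)\bigr)\quad\text{for all }q\in X_{e-1};
\]
\item[(B3)] $X_m\times\{k\}\subseteq\lambda'_p$.
\end{enumerate}
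\end{defi}

Let $R$ be the closure of the set of pairs
$(\lambda_1\dots\lambda_m,\lambda'_1\dots\lambda'_m)$ that come from correct blocks. Define
$R_\bullet\subseteq R$ in the same way, using only blocks that contain a marked letter.
Let $u_0$ be the word with the single letter $\{(q_0,d+1)\}$.

\begin{lem}\label{lem:rational}
The relations $R$ and $R_\bullet$ are monotone and rational, and can be computed from
$\Bb$ in primitive recursive time.
\end{lem}

\begin{proof}
Fix $j$ and view a block as a finite word. Correctness is expressed by a monadic
second-order formula. The formula quantifies universally over $p$ and takes a
conjunction over $k$. It then quantifies existentially over the $|Q|$ sets of
positions $\{e\ge 1:q\in X_e\}$, and takes a disjunction over the values of $X_0$.
Conditions (B1)--(B3) are first-order in these sets. The standard translation of
such formulas into finite automata is primitive recursive. It remains to project
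onto the pairs $(\lambda_p,\lambda'_p)$, to take the union over $j$, and to take the
closure.
\end{proof}

\begin{lem}\label{lem:abstraction}
Let $N\in\{0,1,\infty\}$. The automaton $\Bb$ accepts a word with at least $N$ marked
positions iff there is an infinite sequence $u_0\mathrel{R}u_1\mathrel{R}\dots$ with
at least $N$ steps in $R_\bullet$.
\end{lem}

\begin{proof}
($\Rightarrow$) Take an accepted word and shift it so that no time stamp is an
integer. Let $n_1<n_2<\dots$ be the integers $n$ for which $(n,n+1)$ contains a time
stamp. Put $n_0=-1$ and $r_0=-d-\frac32$, so that $\age_{n_0}(r_0)=d+1$. Fix a winning
strategy from $(q_0,r_0)$. Let $P(t)$ be the set of configurations that it can
produce once all letters with time stamps at most $t$ have been read.

Let $\Phi_l$ be the set of fractional parts of $r_0$ and of the time stamps below
$n_l+1$. It is finite. The word $u_l$ lists, for $\varphi\in\Phi_l$ in increasing order,
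the letters
\[
\{(q,\age_{n_l}(r)) : (q,r)\in P(n_l+1),\ \fract(r)=\varphi\}.
\]
For $l=0$ this agrees with the definition of $u_0$.

For $l\ge1$ we build a block with $j=\min(n_l-n_{l-1},d+1)$. Its positions correspond
to the elements $\varphi_1<\dots<\varphi_m$ of $\Phi_l$. We take for $\lambda'_p$ the letter
of $u_l$ at $\varphi_p$. We take for $\lambda_p$ the letter of $u_{l-1}$ at $\varphi_p$, or
$\emptyset$ if $\varphi_p\notin\Phi_{l-1}$. The letter $a_p$ is the one read at time
$t=n_l+\varphi_p$, if any, and $S_p=\{q:(q,t)\in P(t)\}$. Given $p$ and $k$, put
$\varphi_0=0$ and
\[
X_e=\{q:(q,r)\in P(n_l+\varphi_e),\ \fract(r)=\varphi_p,\ \age_{n_l}(r)=k\}.
\]
For $k=0$ we have $X_p=S_p$. For $k>0$, condition (B1) holds because
$P(n_l)=P(n_{l-1}+1)$ and $\age_{n_l}(r)=\min(\age_{n_{l-1}}(r)+j,d+1)$. Condition (B2)
follows from~\eqref{eq:region}, since the strategy avoids $\bot$. Condition (B3) holds
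because $P(n_l+\varphi_m)=P(n_l+1)$. Hence $u_{l-1}\mathrel{R}u_l$, and this step is in
$R_\bullet$ if a marked letter is read in $(n_l,n_l+1)$. Each interval contains finitely
many letters, so at least $N$ steps are in $R_\bullet$.

($\Leftarrow$) Choose a correct block for every step, with a marked letter if the
step is in $R_\bullet$. The word $\lambda'_1\dots\lambda'_m$ of each block is a subword of
the word $\lambda_1\dots\lambda_{m'}$ of the next block. Fix embeddings witnessing this.
Block after block, assign increasing numbers $\varphi_p\in(0,1)$ to the positions, so
that a position and its image get the same number. This is possible by density.
Put $n_0=-1$ and $n_l=n_{l-1}+j_l$, where $j_l$ is the number $j$ of block $l$. For every
event $p$ of block $l$, place the letter $a_p$ at time $n_l+\varphi_p$. We get a timed
word with at least $N$ marked positions. The first block has a position $p$ with
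$\lambda_p=\{(q_0,d+1)\}$, and we start the play with $r_0=-d-2+\varphi_p$.

Eve maintains the following invariant. Before block $l$, the current configuration
$(q,r)$ satisfies $\fract(r)=\varphi_p$ and $(q,\age_{n_{l-1}}(r))\in\lambda_p$ for some
position $p$ of this block. After the events at positions up to $e$, it satisfies
$q\in X_e$, for the sets associated with the position of $\fract(r)$ and with
$k=\age_{n_l}(r)$.

By (B1), the first statement implies the second one for $e=0$. At an event $e$,
by (B2) and~\eqref{eq:region}, Eve can force $\top$, or a $\nop$ atom with a state in
$X_e$, or a $\reset$ atom with a state in $S_e$. In the last case the invariant holds
with $p=e$ and $k=0$, by (B1). At the end of the block, (B3) and the embedding give the
invariant for the next block. So the play never reaches $\bot$, and Eve wins.
\end{proof}

\subsection{Finding an accepting sequence}

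Write $u\mathrel{T}v$ if $u\mathrel{R^*}u'\mathrel{R_\bullet}v$ for some $u'$, and let
$T(u)=\{v:u\mathrel{T}v\}$. The relation $T$ is monotone, since it takes at least one
step of a monotone relation.

\begin{lem}\label{lem:min}
Given $R$, $R_\bullet$ and $u$, one can compute in hyper-Ackermannian time a finite set
$M(u)\subseteq T(u)$ that contains a subword of every word of $T(u)$.
\end{lem}

\begin{proof}
Let $n$ bound $|\Gamma|$, $|u|$, and the numbers of states of the automata for $R$ and
$R_\bullet$. Call a step from $v$ to $v'$ \emph{short} if $|v'|\le n(|v|+1)$. The successors
of $v$ under either relation are accepted by an automaton with $\eps$-transitions and
at most $n(|v|+1)$ states. By removing cycles from an accepting path, we can replace
any step from $v$ to $v'$ by a short step from $v$ to a subword of $v'$.

Let $M(u)$ consist of all $v$ for which there is a sequence of short steps
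\begin{equation}\label{eq:seq}
u=v_0\mathrel{R}v_1\mathrel{R}\dots\mathrel{R}v_m\mathrel{R_\bullet}v
\end{equation}
with $v_0,\dots,v_m$ bad. We have $|v_i|\le g^i(n)$, so Theorem~\ref{thm:length} bounds $m$
by a hyper-Ackermannian function of $n$. All these sequences can be enumerated in
time primitive recursive in $n$ and this bound.

Now let $v'\in T(u)$. Among all sequences~\eqref{eq:seq} with $v\sub v'$, short or not,
take one with the least $m$. Make its steps short, from left to right. By monotonicity
it remains a sequence of the same kind. If $v_i\sub v_j$ for some $i<j\le m$, then the
step leaving $v_j$ can be taken from $v_i$, which contradicts the choice of $m$. So
$v\in M(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For (a), apply Lemmas~\ref{lem:rational} and~\ref{lem:abstraction} with $\Bb=\Aa$ and
$N=0$, and then Theorem~\ref{thm:low}. In the other two cases we take
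$\Bb=\Aa^\bullet$.

For (b), Lemmas~\ref{lem:marks} and~\ref{lem:abstraction} show that $\Aa$ is nonempty
iff an infinite $R$-sequence starts in some $v\in T(u_0)$. This property of $v$ passes
to subwords, so it is enough to examine $v\in M(u_0)$. We compute $M(u_0)$ and run the
algorithm of Theorem~\ref{thm:low} on each of its elements. The number and the size of
these inputs are hyper-Ackermannian. The running time of the algorithm is multiply
recursive in the size of its input. So the total time is hyper-Ackermannian.

For (c), the same lemmas show that $\Aa$ is nonempty iff an infinite $T$-sequence starts
in $u_0$. Consider the tree with root $u_0$ in which the children of $u$ are the elements
of $M(u)$. Its infinite branches are $T$-sequences. Conversely, by monotonicity, an
infinite $T$-sequence yields a branch consisting of subwords of its elements. By
K\"onig's lemma, $\Aa$ is nonempty iff the tree has a node at every depth. Every level of
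the tree is finite and computable, so this is a $\Pi^0_1$ condition.
\end{proof}

\section{Hardness without testing for equality}\label{sec:lower}

Call an automaton \emph{simple} if it is universal and its only guards are $x\le1$ and
$x>1$.

\begin{thm}\label{thm:lower}
Nonemptiness of simple automata is
\begin{enumerate}
\item[(a)] \Ack-hard for the index $(0,0)$;
\item[(b)] \HAck-hard for the index $(1,1)$;
\item[(c)] $\Pi^0_1$-hard for the weak index $(1,2)$;
\item[(d)] $\Sigma^1_2$-hard for the strong index $(1,2)$.
\end{enumerate}
\end{thm}

Together with Theorem~\ref{thm:upper} this gives the whole table from the
introduction. Indeed, the range of ranks can be enlarged by adding unreachable states.
Every index other than $(0,0)$, $(1,1)$ and $(0,1)$ covers the ranks $1$ and $2$. Hardness
for B\"uchi automata follows from (c), by the translation of weak conditions.

\begin{cor}\label{cor:tba}
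Universality of nondeterministic timed B\"uchi automata is $\Pi^1_2$-complete. It is
$\Pi^1_2$-hard already with one clock and the guards $x\le1$ and $x>1$.
\end{cor}

\begin{proof}
Universality says that every word has an accepting run, which is a $\Pi^1_2$ statement.
For hardness, take a simple co-B\"uchi automaton. Turn its conjunctions into
nondeterministic choices, $\top$ into the absence of a transition, and $\bot$ into a
transition to an accepting sink. Make the states of rank $1$ accepting. Accepting runs of
the resulting timed B\"uchi automaton correspond to plays won by Adam. So it accepts all
words iff the given automaton is empty.
\end{proof}

The proof of Theorem~\ref{thm:lower} has three parts. We first list three hard problems
about rational relations with insertion errors. We then encode computations by timed
words, which proves (a)--(c). The last part proves (d).

\subsection{Sequences with insertion errors}

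In this section $R$ is an arbitrary rational relation on $\Gamma^*$. A \emph{faulty
sequence} from $u_0$ is a finite or infinite sequence
\[
u_0\sub v_0\mathrel{R}u_1\sub v_1\mathrel{R}u_2\sub\dots
\]

\begin{lem}\label{lem:faulty}
Given $R$, a word $u_0$, and a regular set $E\subseteq\Gamma^*$, it is
\begin{enumerate}
\item[(a)] \Ack-hard to decide if there is an infinite faulty sequence from $u_0$;
\item[(b)] \HAck-hard to decide if there is a finite one ending in some $u_n\in E$ with
$n\ge1$, even if $u\mathrel{R}u$ for all $u\in E$;
\item[(c)] $\Pi^0_1$-hard to decide if there is an infinite one with $u_n\in E$ for
infinitely many $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is Theorem~\ref{thm:low}.

For (b) we use lossy channel systems. A configuration is a word $qw$, made of a control
state and the contents of one channel. A rule changes the state, and appends a letter to
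$w$ or removes its first letter. In addition, letters of $w$ may be lost at any time. It
is \HAck-hard to decide if a given configuration is reachable from the configuration
$q_0$ with empty channel~\cite{CS08,Sch16}. Let $u_0$ be the given configuration, and let
$E=\{q_0\}$. Put $v\mathrel{R}u$ if $u$ and $v$ are configurations, and either $u=v$ or a rule
leads from $u$ to $v$. Faulty sequences ending in $E$, read backwards, are exactly the
lossy computations from $q_0$ to $u_0$.

For (c), take a deterministic Turing machine with a one-way infinite tape that, started
on the blank tape, either halts or visits every cell. Non-halting of such machines is
$\Pi^0_1$-hard. A \emph{window} of length $\ell\ge1$ is a word of $\ell$ tape cells, exactly one
of which carries a state. Let $I_\ell$ be the initial window of length $\ell$. The only window
of length $0$ is $I_0=\$$, where $\$$ is a new letter. The relation $R$ is defined on shuffles
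of a window with a word $1^n$, where $1$ is another new letter. We call $n$ the \emph{level}.
There are three rules.
\begin{enumerate}
\item[(i)] If the window is $\$$, produce a word of level $n+1$ with the window $I_{n+1}$. This
is done by erasing $\$$, putting a blank cell after each $1$, and adding a $1$ and the first
cell in front.
\item[(ii)] If the next step of the machine stays inside the window, perform it.
\item[(iii)] If the next step leaves the window, of length $\ell$, replace the window by
$I_{\ell-1}$.
\end{enumerate}
Rules (ii) and (iii) keep the level, and no rule applies to a halting state. The relation
is rational. Let $u_0=\$$, and let $E$ be the set of words with the window $\$$.

If the machine does not halt, then the sequence without insertions visits $E$ infinitely
often. Suppose that it halts, having visited $h\ge1$ cells, and that some faulty sequence
visits $E$ infinitely often. Every visit is followed by rule (i), and the level never
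decreases. So at some point rule (i) produces $I_\ell$ with $\ell\ge h$. Consider the first
later step that produces a window shorter than $h$. It applies rule (iii) to a window of
length exactly $h$. The last application of (i) or (iii) before this step produced some
$I_{\ell'}$ with $\ell'\ge h$, and the length has not decreased since then. Hence $\ell'=h$, and no
cell was inserted in between. So the machine leaves its first $h$ cells, a contradiction.
\end{proof}

\subsection{Encoding tables into alternating automata}

\begin{defi}
A \emph{table} is an infinite sequence $\gamma_1\gamma_2\dots$ of labels from a finite set, with
$\gamma_1=\#$, together with a strictly increasing function $s$ on its positions. We require
that $s$ maps every position labelled $\#$ to the next position labelled $\#$.
\end{defi}

Positions are called \emph{cells}, and $s(i)$ is the \emph{successor} of $i$. A \emph{row}
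extends from one $\#$ to the cell just before the next one, and $s$ maps every row into the
next row. A \emph{column} is a maximal set of the form $\{i,s(i),s(s(i)),\dots\}$. Columns
partition the cells, and a column that meets a row meets all later rows. Two columns appear
in the same order in all rows that meet both. So the columns are linearly ordered, and the
column of $\#$ is the least. A new column may begin anywhere in any row; these are the
insertion errors.

A \emph{property} of cells is a regular set of rows with one distinguished cell. A
\emph{local condition} is a finite conjunction of statements of three kinds, where $\alpha$
and $\beta$ are properties:
\begin{itemize}
\item cell $1$ has $\alpha$;
\item every cell has $\alpha$;
\item if a cell has $\alpha$, then its successor has $\beta$.
\end{itemize}

A \emph{walker} is a nondeterministic B\"uchi automaton that moves in a table, starting from
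cell $1$. A transition $(p,\alpha,\mu,p')$ can be taken in state $p$ on a cell $i$ with the
property $\alpha$. It changes the state to $p'$ and makes the move $\mu$, which is one of the
following:
\begin{itemize}
\item $\mathtt{next}$: go to $i+1$;
\item $\mathtt{down}$: go to $s(i)$;
\item $\mathtt{left}$: go to any cell of the next row that lies strictly between its $\#$ and
$s(i)$.
\end{itemize}
The walker \emph{accepts} the table if it has an infinite run that visits B\"uchi states
infinitely often.

Each construction below uses finitely many properties. We \emph{annotate} each label with
the list of those that hold in its cell. Correctness of the annotation is a regular condition
on rows. A timed word \emph{encodes} a table if its $i$-th letter consists of the annotated
label of cell $i$ and a bit, and for all $i$
\[
s(i)=\min\{j:t_j>t_i+1\}\qquad\text{and}\qquad\text{the bit at $s(i)$ is $i\bmod 2$.}
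\]
The bits replace equality tests. They play the role of the separator states in~\cite{PW12}.

\begin{lem}\label{lem:encoding}
Every table has an encoding. Given a local condition $\Lambda$, one can construct in
elementary time a simple safety automaton $\Aa_\Lambda$ that accepts exactly the encodings of
the tables satisfying $\Lambda$.
\end{lem}

\begin{proof}
Embed the countable order of columns into $[0,1)$, sending the least column to $0$. Number the
rows from $0$. For a cell $i$ in row $n$, let $\tau_i$ be $n$ plus the image of its column. The
sequence $\tau_i$ is strictly increasing and unbounded, and $\tau_{s(i)}=\tau_i+1$. For $n\ge1$,
choose $\epsilon_n>0$ smaller than $\tau_j-\tau_{j-1}$ for all cells $j$ of row $n$. For $i$ in row
$n$, put $t_i=\tau_i+\epsilon_1+\dots+\epsilon_n$. Then
\[
t_{s(i)-1}\le\tau_{s(i)-1}+\epsilon_1+\dots+\epsilon_{n+1}<t_i+1<t_i+1+\epsilon_{n+1}=t_{s(i)}.
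\]
As $s$ is injective, the bits can be chosen as required.

The automaton $\Aa_\Lambda$ has a \emph{main copy}, which ignores the clock. It checks that the
first label is $\#$, keeps the parity of the position, and runs a deterministic finite automaton
on each row. On reading the $\#$ that follows a row, it goes to $\bot$ if the annotation of the
row is wrong, or if a statement of the first two kinds fails there.

At every position $i$ the main copy starts a \emph{checker}, with a reset. The checker
remembers the annotated label and the parity of $i$, and waits while $x\le1$. At the first letter
with $x>1$ it verifies the bit and the statements of the third kind, and goes to $\top$ or $\bot$
accordingly. If $\gamma_i=\#$, it also requires that this letter has the label $\#$, and that no $\#$
occurs while it waits.

Encodings of tables satisfying $\Lambda$ are clearly accepted. Conversely, take an accepted word
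and define $s(i)=\min\{j:t_j>t_i+1\}$. This function is total because the word is non Zeno, and it
is nondecreasing. The bits give $s(i)\ne s(i+1)$, so it is strictly increasing. The remaining
checks say that the word encodes a table satisfying $\Lambda$.
\end{proof}

\begin{lem}\label{lem:walker}
Given a walker $W$, one can construct a simple co-B\"uchi automaton that accepts an encoding of a
table iff $W$ does not accept this table.
\end{lem}

\begin{proof}
The states are pairs $[\mu,p]$, where $p$ is a state of $W$ and $\mu$ is a move or the auxiliary
symbol $\mathtt{left}'$. Such a state has rank $1$ if $p$ is a B\"uchi state, and rank $2$ otherwise.
The initial state is $[\mathtt{next},p_0]$, where $p_0$ is the initial state of $W$.

For a letter $a$, let $G(p,a)$ be the conjunction of the atoms $([\mu,p'],\reset)$ over all
transitions $(p,\alpha,\mu,p')$ with $\alpha$ listed in $a$. The empty conjunction is $\top$. Below,
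``waits'' means keeping the state without a reset. On reading $a$:
\begin{itemize}
\item $[\mathtt{next},p]$ uses $G(p,a)$;
\item $[\mathtt{down},p]$ waits if $x\le1$, and uses $G(p,a)$ if $x>1$;
\item $[\mathtt{left},p]$ waits if the label is not $\#$, and uses $([\mathtt{left}',p],\nop)$ if it is;
\item $[\mathtt{left}',p]$ uses $([\mathtt{left}',p],\nop)\wedge G(p,a)$ if $x\le1$, and $\top$ if $x>1$.
\end{itemize}
After a reset at cell $i$, the guard $x\le1$ holds exactly at the cells before $s(i)$. So Adam
chooses transitions and moves of $W$, and each move takes finitely many rounds. Finite plays end
in $\top$. Infinite plays correspond to infinite runs of $W$, and Adam wins such a play iff the run
is accepting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)--(c)]
Take $R$, $u_0$ and $E$ as in Lemma~\ref{lem:faulty}. Let $L$ be a regular language defining $R$. We
may assume that $L$ is closed under inserting the letter $(\eps,\eps)$. Consider the following
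local condition $\Lambda$ on tables with labels in $\{\#\}\cup(\Gamma\cup\{\eps\})^2$. Every row has the
form $\#z$ with $z\in L$. The input of the first row has $u_0$ as a subword. If a cell has an output
$b\in\Gamma$, then its successor has the input $b$.

A table satisfying $\Lambda$ gives a faulty sequence, where $v_n$ is the input and $u_{n+1}$ the
output of row $n$. Conversely, a faulty sequence gives such a table, row by row. Cells with a
nonempty output get their successors from an embedding of $u_{n+1}$ into $v_{n+1}$. For each of the
other cells, except $\#$, we insert a cell $(\eps,\eps)$ at the appropriate place of the next row.
So $\Aa_\Lambda$ is nonempty iff there is an infinite faulty sequence. This proves (a).

Call a row \emph{good} if its output is in $E$, and record this in the annotation. For (c), give rank
$2$ to all states of $\Aa_\Lambda$. At every $\#$, let the main copy start a copy of rank $1$ that waits
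for a cell of a good row and then goes to $\top$. Under the weak condition, this automaton accepts
the encodings of the tables that satisfy $\Lambda$ and have infinitely many good rows.

For (b), give rank $1$ to all states of $\Aa_\Lambda$. Add a \emph{final} version of each letter with
the label $\#$. It is treated like the original letter, except that all atoms are replaced by $\top$.
The main copy goes to $\bot$ on a final letter unless it has just finished reading a good row.

A faulty sequence ending in $E$ extends to an infinite one, since $u\mathrel{R}u$ for $u\in E$. Encode the
corresponding table, and make the $\#$ after some good row final. The resulting word is accepted.
Conversely, an accepted word contains a final letter, as otherwise the main copy runs forever. Let
$1=i_0<\dots<i_{n+1}$ be the positions labelled $\#$, up to the first final letter. The checkers ensure
that $s(i_k)=i_{k+1}$ for $k\le n$. So $s(i)\le i_{n+1}$ for all $i\le i_n$, and the checkers started at these
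positions have done their tests. Hence rows $0,\dots,n$ give a faulty sequence ending in $E$.
\end{proof}

\subsection{The co-B\"uchi condition}

A \emph{real-time B\"uchi one-counter automaton} $\Cc$ over an alphabet $\Delta$ has transitions
$(p,a,z,\eta,p')$. Such a transition reads $a\in\Delta$, changes the state from $p$ to $p'$, and adds
$\eta\in\{-1,0,1\}$ to the counter. It requires the counter to be zero if $z=0$, in which case
$\eta\neq-1$, and positive if $z=1$. A run starts in the initial state with the counter equal to $0$. It
is accepting if it visits accepting states infinitely often. Note that after $n$ letters the counter is
at most $n$.

\begin{thm}[Finkel~{\cite[Theorem~3.9]{Fin09}}]\label{thm:finkel}
It is $\Pi^1_2$-complete to decide whether a given real-time B\"uchi one-counter automaton accepts all
infinite words.
\end{thm}

Fix such an automaton $\Cc$. We will lay out an input word of $\Cc$ along the columns of a table, using
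a group of more than $n$ columns for the $n$-th letter. A walker will represent the position in the word
by its group, and the counter by its offset in the group. Tokens moving through all groups in parallel
will let it pass to the next group without losing the offset.

Every label other than $\#$ consists of a \emph{symbol} from $\Delta\cup\{\circ\}$ and a bit saying whether
the cell has a \emph{token}. A cell with a symbol in $\Delta$ is a \emph{head}. A \emph{zone} is a head
together with the maximal sequence of $\circ$-cells following it. The \emph{offset} of a cell is its
distance from the head of its zone. A row is \emph{clear} if it has no token. Let $\Lambda$ be the
following local condition.
\begin{enumerate}
\item[(L1)] Every row consists of $\#$ followed by one or more zones. A cell and its successor have the
same symbol.
\item[(L2)] The successor of a head $i$ has a token iff the row of $i$ is clear. The successor of a
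$\circ$-cell $i$ has a token iff the cell $i-1$ has a token.
\item[(L3)] If a zone has a token and is followed by another zone in its row, then the latter has a token
in a cell other than its last one.
\item[(L4)] If $i$ is the last cell of a clear row, then $s(i)$ is not the last cell of its row.
\end{enumerate}

We use four walkers. When we say that $W_2$ or $W_3$ repeats something forever, we mean that it visits a
B\"uchi state once at the end of each repetition. ``Some $\mathtt{down}$ moves'' means a finite number of
them, possibly zero.
\begin{enumerate}
\item[$W_1$:] It reads the table using $\mathtt{next}$ moves, and accepts iff only finitely many rows are
clear.
\item[$W_2$:] It goes to any cell. Then it repeats forever: some $\mathtt{down}$ moves, followed by a
$\mathtt{left}$ move.
\item[$W_3$:] It goes to any cell. Then it repeats forever: some $\mathtt{down}$ moves, followed by a
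$\mathtt{next}$ move onto a $\circ$-cell.
\item[$W_4$:] It makes some $\mathtt{down}$ moves from cell $1$, and one $\mathtt{next}$ move. It stores a state
$p$ of $\Cc$, initially the initial state, and repeats the following.
\begin{itemize}
\item It makes some $\mathtt{down}$ moves, ending on a cell with a token.
\item It chooses a transition $(p,a,z,\eta,p')$, where $a$ is the symbol of the head of the current zone,
and $z=0$ iff the current cell is this head.
\item It makes $\mathtt{next}$ moves into the following zone of the same row. It stops on a cell $i$ such
that $i-\eta$ lies in that zone and has a token.
\item It stores $p'$, and visits a B\"uchi state iff $p'$ is accepting.
\end{itemize}
\end{enumerate}
All the tests used here are properties of cells.

Observe that $W_2$ accepts iff there is an infinite descending sequence of columns. Indeed, every
$\mathtt{left}$ move leads to a smaller column. Conversely, to follow a given descending sequence, the
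walker goes down until the next column of the sequence has appeared, and then moves to it.

\begin{lem}\label{lem:main}
Some table satisfies $\Lambda$ and is accepted by none of $W_1,\dots,W_4$ iff some infinite word is not
accepted by $\Cc$.
\end{lem}

\begin{proof}
($\Leftarrow$) Let $y=y_0y_1\dots$ be a word not accepted by $\Cc$. We build a table in phases
$N=0,1,\dots$ The rows of phase $N$ consist of $\#$ and zones $Z_0,\dots,Z_N$, where $Z_n$ has $n+1$ cells
and its head has the symbol $y_n$. The phase has $N+2$ rows, numbered $k=0,\dots,N+1$. In row $k$ the
tokens are exactly on the cells of offset $k$, so only the last row of the phase is clear. The function
$s$ maps the $i$-th cell of each row to the $i$-th cell of the next row.

Conditions (L1)--(L4) hold by inspection. There are infinitely many clear rows, so $W_1$ does not accept.
The columns have order type $\omega$, so $W_2$ does not accept. The walker $W_3$ stays among the finitely
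many columns of one zone and moves right in each repetition, so it does not accept.

The walker $W_4$ begins its first repetition at offset $0$ of $Z_0$. Suppose that it begins a repetition
at offset $k$ of $Z_n$. In a row where its cell has a token, all tokens have offset $k$. So it chooses a
transition of $\Cc$ that reads $y_n$ and is enabled for the counter value $k$, and it ends at offset $k+\eta$
of $Z_{n+1}$. An accepting run of $W_4$ would therefore give an accepting run of $\Cc$ on $y$.

($\Rightarrow$) Take a table as in the statement. Since $W_1$ does not accept, infinitely many rows are
clear. By (L4) the lengths of the rows are unbounded, so there are infinitely many columns. Since $W_2$
does not accept, the columns are well-ordered. Let $c_0<c_1<c_2<\dots$ be the first $\omega$ of them. No other
column is smaller than any $c_l$. Hence, for every $l$,
\begin{equation}\label{eq:stable}
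\text{all but finitely many rows begin with the cells of }c_0,c_1,\dots,c_l.
\end{equation}

The column $c_0$ carries $\#$. By (L1) every other column has a constant symbol, and $c_1$ consists of
heads. Infinitely many of the $c_l$ consist of heads. Otherwise $W_3$ could pass from $c_l$ to $c_{l+1}$ for all
large $l$, each time first going down to a row given by~\eqref{eq:stable}, and it would accept. So the
sequence $c_1,c_2,\dots$ splits into finite groups $Z_0,Z_1,\dots$, each made of a column of heads followed by
$\circ$-columns. Let $y_n$ be the symbol of the first column of $Z_n$. We show that $\Cc$ does not accept
$y=y_0y_1\dots$

Fix $n$. By~\eqref{eq:stable}, all sufficiently late rows begin with $\#$, the groups $Z_0,\dots,Z_{n+1}$, and the
head of $Z_{n+2}$. In these rows $Z_n$ and $Z_{n+1}$ are consecutive zones. Let row $m$ be such a late row that is
also clear. We claim that for every $k<|Z_n|$:
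\begin{equation}\label{eq:sync}
\text{in row $m+1+k$, a cell of $Z_n$ or $Z_{n+1}$ has a token iff its offset is $k$.}
\end{equation}
For $k=0$ this is (L2) applied to a clear row. If~\eqref{eq:sync} holds for some $k<|Z_n|$, then row $m+1+k$ has
a token in $Z_n$, so it is not clear. By (L2), in the next row the heads of both zones have no token, and the
tokens have moved one cell to the right. This proves the claim.

Now take $k=|Z_n|-1$ in~\eqref{eq:sync}. By (L3), the zone $Z_{n+1}$ has a cell of offset $k$ that is not its last
cell. So $|Z_{n+1}|>|Z_n|$ for all $n$, and hence $|Z_n|\ge n+1$.

Suppose that $\Cc$ has an accepting run on $y$, with the counter value $k_n\le n$ after $n$ letters. We show that
$W_4$ can follow this run, beginning its $n$-th repetition (counted from $0$) at offset $k_n$ of $Z_n$. At the start
it goes down to a row that begins with $c_0,c_1$, and moves to $c_1$. In the $n$-th repetition it goes down to a row
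$m+1+k_n$ as in~\eqref{eq:sync}. This is possible because $m$ can be taken arbitrarily large. There it chooses the
next transition of the run. Both $k_n$ and $k_{n+1}$ are offsets in $Z_{n+1}$, and the cell of offset $k_n$ has a token.
So the walker can stop at offset $k_{n+1}$. Thus $W_4$ accepts, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(d)]
Use one annotation for all properties occurring in $\Lambda$ and in the four walkers. Take $\Aa_\Lambda$ with all
ranks set to $2$, and the four automata given by Lemma~\ref{lem:walker}. Add a new initial state whose transitions
are the conjunctions of their initial transitions. This is a simple co-B\"uchi automaton. By
Lemmas~\ref{lem:encoding} and~\ref{lem:main}, it is nonempty iff $\Cc$ does not accept all words.
Theorem~\ref{thm:finkel} completes the proof.
\end{proof}

\section{Constrained TPTL}\label{sec:logic}

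We use the logic TPTL$^1$ as defined in~\cite[Section~4]{PW12}. Its formulas are built from letters and comparisons
$x\sim c$ by $\wedge$, $\vee$, the reset $x.\alpha$, the operator $\alpha\UU\beta$, and its dual $\alpha\dUU\beta$. The
formula $\alpha\UU\beta$ says that $\beta$ holds at a strictly later position, and $\alpha$ at all positions strictly in
between. We write $F\alpha$ for $\mathit{true}\UU\alpha$ and $G\alpha$ for $\mathit{false}\dUU\alpha$. A formula is
\emph{positive} if it uses $\UU$ only in the form $F(x\le c\wedge\psi)$. \emph{Constrained TPTL} is the closure of the
positive formulas under $\wedge$, $\vee$, resets and $\UU$.

\begin{thm}
Satisfiability over non Zeno timed words is \Ack-complete for positive formulas, \HAck-complete for Constrained
TPTL, and $\Pi^0_1$-complete for TPTL$^1$.
\end{thm}

\begin{proof}
The standard translation into automata (see~\cite[Section~4]{PW12}) has an initial state, and one state for each
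subformula of the form $\alpha\UU\beta$ or $\alpha\dUU\beta$. Giving rank $1$ to the former and rank $0$ to the latter
yields an equivalent B\"uchi automaton. The state of a positive formula $F(x\le c\wedge\psi)$ can be sent to $\bot$ when
$x>c$. It then cannot loop forever on a non Zeno word, so it can be given rank $0$. For a positive formula we obtain a
safety automaton. For a formula of Constrained TPTL, give rank $1$ to the initial state. Then no transition leads
from rank $0$ to rank $1$, so the condition can be read as a weak one. The upper bounds follow from
Theorem~\ref{thm:upper}.

For the lower bounds, take $R$, $u_0$, $E$, and the local condition $\Lambda$ from the proof of
Theorem~\ref{thm:lower}(a)--(c). Use as letters the annotated labels, extended with the state of the finite automaton
that checks rows. The checks of the main copy become conditions on the first letter and on pairs of adjacent letters.
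They are expressed by a positive formula, since $\mathit{true}\dUU\alpha$ says that $\alpha$ holds at the next position.

We add two requirements. Every position with a letter $a$ must satisfy $x.F(x\le1\wedge x=1\wedge V_a)$, where $V_a$ is the
disjunction of the letters allowed at the successor of a cell carrying $a$. Every position labelled $\#$ must satisfy
$x.G(x\ge1\vee\neg\#)$, where $\neg\#$ is the disjunction of the letters with other labels. Let $\phi$ be the resulting
positive formula.

A model of $\phi$ gives a table satisfying $\Lambda$, with $s(i)$ the position at time $t_i+1$. Conversely, such a table
gives a model, with the time stamps $\tau_i$ from the proof of Lemma~\ref{lem:encoding}. Let $\psi$ be the disjunction of
the letters annotated as lying in a good row. The three problems of Lemma~\ref{lem:faulty} reduce to satisfiability of
$\phi$, of $\phi\wedge F\psi$, and of $\phi\wedge GF\psi$, respectively. In the second case we use the fact that a sequence
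reaching $E$ can stay there forever.
\end{proof}

The first lower bound is also a consequence of the result on Safety MTL~\cite{LOW16}, and the third one is implicit in
the undecidability proof for MTL~\cite{OW06a}.

\section{Conclusions}

The nonemptiness problem for one-clock alternating timed automata has exactly four levels of difficulty, and the
acceptance condition determines the level. Neither forbidding disjunction nor forbidding punctual constraints changes
it. Each of the two sides of the decidability border found in~\cite{PW12} splits in two. On the undecidable side, the
B\"uchi condition still admits finite certificates of emptiness, while the co-B\"uchi condition is as hard as the
definition of acceptance allows.

Our bounds concern non Zeno words and automata with an unrestricted number of states. We have not determined the
complexity of safety automata when Zeno words are allowed, nor the dependence of the bounds on the number of states.

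\end{document}
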